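# GARNIER SYSTEMS, UNIVERSAL INTERSECTION OF TWO QUADRICS, AND CLASSIFICATION OF PAINLEVÉ FORMS

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

**0.1. Painlevé forms.** In [M], Manin described the sixth Painlevé equation in terms of an elliptic pencil with its four sections $D_i$ of order dividing two. The phase space is the affine bundle $\lambda:F\to E$ of vertical 1-forms with residue one along one of these sections. The solutions are the null leaves of the two-forms
$$\omega^{(0)}+\sum\alpha_i\lambda^*\omega_i .$$
His Theorem 2.5 singles out these forms by four conditions. They prescribe the vertical part of $\omega^{(0)}$, a supply of its leaves (the torsion multisections), and the divisor and leading coefficient of each $\omega_i$. Many singular points, higher genus and degenerations are left as problems in [M], 0.4.

We extend the theorem in these three directions. With two or more times, integrability takes over the role of the last three conditions. With three or more times, it even produces the curve.

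Let $Y\to B$ be a holomorphic submersion whose base and fibres have dimension $N$. Let $\lambda:F\to Y$ be glued from vertical cotangent bundles by translations by closed 1-forms. A *Painlevé form* is a two-form of rank $2N$ on $F$ which locally reads
$$\omega=\sum_{k=1}^N dp_k\wedge dx_k-\sum_{a=1}^N dH_a\wedge dt_a ,\tag{0.1}$$
with $H_a$ holomorphic and polynomial in $p$. The rank condition is the Frobenius integrability of the Hamiltonians. It is empty for $N=1$.

The form is of *Stäckel type* if the $H_a$ have degree two and, near a general point, their quadratic parts span the same space as $\xi_1^2,\dots,\xi_N^2$ for some frame $(\xi_k)$ of vertical vector fields. Two forms are *equivalent* if they differ by a fibred change of coordinates on $Y$, a translation by an exact form, and a constant factor.

**0.2. Results.** *a. Many singular points.* Let $n\ge4$ and $N=n-3$. Let $B$ be the space of $n$-tuples of distinct numbers $t_i$, three of which are fixed. The elliptic pencil is replaced by the family
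$$Y_t:\quad \sum u_i^2=\sum t_iu_i^2=0\quad\text{in }\mathbf P^{n-1},\qquad D_i=\{u_i=0\}.\tag{0.2}$$
Let $F$ be the bundle of vertical 1-forms with a logarithmic pole of residue one along $D_1$.

**0.2.1. Theorem.** *a) There are a holomorphic Painlevé form $\omega^{(0)}$ on $F$, and closed two-forms $\omega_i$ on $Y$ whose only pole is a triple pole along $D_i$, such that the null foliation of $\omega^{(0)}+\sum\alpha_i\lambda^*\omega_i$ is the Garnier system with exponent differences $\sqrt{2\alpha_i}$. For $n=4$ these are Manin's forms, lifted to an unramified covering.*

*b) If $n\ge5$, then $\omega^{(0)}$ is the only holomorphic Painlevé form on $F$.*

*c) Let $n\ge5$, and let $\eta$ be a closed holomorphic two-form on any connected open subset of $Y$. Then $\omega^{(0)}+\lambda^*\eta$ has rank $2N$ if and only if $\eta\in\sum\mathbf C\,\omega_i$.*

Both b) and c) fail for $n=4$, where any holomorphic two-form on $Y$ may be added.

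*b. Any genus and any singularities.* Put
$$\mathfrak n_m=\bigoplus_{i=1}^n z_i^{m+1}\mathbf C\{z_i\}\,\partial/\partial z_i,\qquad \mathfrak n=\mathfrak n_0.$$
A *type* is a triple $(g,n,\mathfrak a)$, where $\mathfrak a\subset\mathfrak n$ is a Lie subalgebra containing some $\mathfrak n_m$. A *character* is a linear form on $\mathfrak a$ vanishing on $[\mathfrak a,\mathfrak a]$ and on some $\mathfrak n_m$.

Let $\mathcal C\to B$ be a locally universal family of curves of genus $g$ with coordinates at $n$ points, taken modulo $\mathfrak a$ (see 2.3). Its base has dimension
$$N=3g-3+n+\operatorname{codim}\mathfrak a .$$
Let $Y$ be the $N$-th fibre power of $\mathcal C$.

**0.2.2. Theorem.** *a) Each character $\chi$ defines a Painlevé form $\omega_\chi$ of Stäckel type over a dense open subset of $Y$. It depends affinely on $\chi$. Its leaves are isomonodromic deformations of a second order equation on $C_t$ with $N$ apparent singular points.*

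*b) Let $N\ge2$, and let $\eta$ be a germ of a closed two-form on this subset. Then $\omega_\chi+\lambda^*\eta$ has rank $2N$ if and only if it equals $\omega_{\chi'}$ for a character $\chi'$.*

The Fuchsian case is $\mathfrak a=\mathfrak n$, where the characters form $\mathbf C^n$.

*c. The converse.* Now take any germ of Stäckel type. No curve is given, and nothing is assumed to be algebraic. We show in §1 that the equations $E_a+H_a=0$ can be brought to the form
$$P_k:=p_k^2+\sum_a\phi_{ka}(x_k,t)E_a+\sum_{l\ne k}f_{kl}(x_k,x_l,t)p_l+f_{kk}(x,t)p_k+U_k(x,t)=0.\tag{0.3}$$
A function is *split* if it is a finite sum $\sum a_i(x_k,t)b_i(x_l,t)$. Two indices $k,l$ are *coupled* if $k=l$ or $f_{kl}$ is not split. This turns out to be an equivalence relation. The form is *indecomposable* if there is only one class.

**0.2.3. Theorem.** *The following holds for every Painlevé form $\omega$ of Stäckel type, near a general point.*

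*a) Let $I$ be a class with at least three elements. Then the $x_k$, $k\in I$, are apparent singular points of a second order equation on a compact Riemann surface, and this equation is deformed isomonodromically along all leaves of $\omega$.*

*b) If $N\ge3$, then $\omega$ is equivalent to one of the forms $\omega_\chi$ if and only if it is indecomposable.*

*c) Statement b) is false for $N=2$.*

We do not classify classes with two elements, nor the split terms joining different classes.

**0.3. Earlier work.** The Hamiltonian description of isomonodromy by apparent singular points is due to Okamoto [Ok] in genus zero and to Iwasaki [I] in higher genus. See also Krichever [Kr]. Theorem 0.2.2 a) is a variant of these constructions. It uses the action of vector fields on moduli of curves [BS]. Its description of irregular singularities by characters follows the idea of irregular vectors [GT]. Relation (2.2) below is Odesskii's Gibbons–Tsarev structure [Od].

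Our concern is uniqueness. Shioda and Takano [ST] and Sasano [Sa] characterized Painlevé VI and low-dimensional Garnier systems by holomorphy in given charts, which depend on the exponents. Dubédat [D] studied the quantum analogue of (1.1) and classified the potentials in the half-plane, with the kernel $1/(x-y)$ given. This is the closest precedent for Theorem 0.2.2 b). Błaszak, Marciniak and Domański [BMD] constructed families of systems of Stäckel type, with Lax pairs. Autonomous systems of the shape (0.3) were studied for $N=2,3$ in [FF] and [Ma], and our example for $N=2$ is of the kind considered there.

The integrable system on $T^*Y_t$, for $Y_t$ as in (0.2), was found in [BEHLV] and related to parabolic Higgs bundles in [H2]. We use the theorem of [BEHLV] only for Theorem 0.2.1 b), together with an argument of Hitchin [H1].

**0.4. Plan of the paper.** The normal form is established in §1, and the forms $\omega_\chi$ are constructed in §2. The main section is §3, where the curve is recovered from the poles of $f_{kl}$ in a tensor product of fields of germs. Theorem 0.2.1 is proved in §4.

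## §1. The normal form

Embed $F$ locally into $T^*Y$ by $E_a=-H_a$, where $E_a$ is the momentum of $t_a$. Then $\omega$ is the restriction of the symplectic form, and it has rank $2N$ exactly when $F$ is coisotropic. We identify vector fields with linear functions on $T^*Y$, and normalize the Poisson bracket so that it extends their commutator. Put $\partial_k=\partial/\partial x_k$.

**1.1. Proposition.** *Near a general point, a form of Stäckel type is given in suitable coordinates by (0.3), with $\det(\phi_{ka})\neq0$ and*
$$\{P_j,P_k\}=2(\partial_jf_{kj})P_j-2(\partial_kf_{jk})P_k .\tag{1.1}$$
*A translation by an exact form makes each $f_{kk}$ equal to any prescribed function of $(x_k,t)$.*

**Proof.** The first step is as in the autonomous theory [Ki]. Write the equations of $F$ as $P_k=\xi_k^2+G_k+\cdots$, where $G_k=\sum\phi_{ka}E_a$ and the omitted terms have degree at most one in $p$. The cubic part of $\{P_j,P_k\}|_F$ is
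$$4\xi_j\xi_k[\xi_j,\xi_k]+2\xi_j\cdot\xi_j(G_k)-2\xi_k\cdot\xi_k(G_j),$$
with the $E_a$ eliminated by $G_l=-\xi_l^2$.

The monomials $\xi_j\xi_k\xi_l$ with distinct indices show that $[\xi_j,\xi_k]\in\langle\xi_j,\xi_k\rangle$. By the Frobenius theorem we may therefore rescale so that $\xi_k=\partial_k$. The two remaining terms have different parity in $p_j$. Hence $\partial_jG_k=0$ for $j\ne k$.

Put $L_k=G_k+\sum_lf_{kl}p_l$. Then
$$\{P_j,P_k\}=2p_j\partial_j(L_k+U_k)-2p_k\partial_k(L_j+U_j)+[L_j,L_k]+L_jU_k-L_kU_j .$$
This vanishes on $F$, and its coefficients at the $E_a$ are functions on $Y$. It is therefore a combination of the $P_l$ with coefficients in $\mathcal O_Y$. The terms quadratic in $p$ give (1.1), together with
$$\partial_jf_{kl}=0\quad(j,k,l\text{ distinct}),\qquad \partial_jf_{kk}=\partial_kf_{jj}.$$
Translation by $d\sigma$ adds $2\partial_k\sigma$ to $f_{kk}$ and does not change $G_k$ or the other $f_{kl}$. This proves the last assertion. ∎

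Let $(\psi_j,\psi_k)$ be either $(\phi_{ja},\phi_{ka})$, or $(f_{jl},f_{kl})$ with $l\ne j,k$. The coefficients of $E_a$ and $p_l$ in (1.1) give
$$L_j\psi_k+2(\partial_kf_{jk})\psi_k=L_k\psi_j+2(\partial_jf_{kj})\psi_j .\tag{1.2}$$

**1.2. Split functions.** Let $M_0$ be the field of meromorphic germs in $t$, and $M_k$ that of germs in $(x_k,t)$. Write
$$x=x_1,\quad y=x_2,\quad f=f_{12},\quad \tilde f=f_{21},\quad R=M_1\otimes_{M_0}M_2 .$$

*A non-zero ideal of $R$ stable under $\partial_y$, or under $\partial_x$, is $R$.* Indeed, take in it a non-zero element $\sum a_i\otimes b_i$ with the fewest terms and with $b_1=1$. Its $y$-derivative is shorter, hence zero. So all $b_i$ lie in $M_0$, and the element is a unit. In particular $R$ embeds into the field of germs in $(x,y,t)$, as the ring of split functions.

For a holomorphic germ $f$ the following are equivalent:

i) $f$ is split;

ii) the matrix $(\partial_x^i\partial_y^jf)$ has finite rank;

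iii) the Taylor coefficients of $f$ in $y$ span a finite-dimensional $M_0$-space.

The implication i) ⇒ ii) is clear, and ii) ⇒ iii) is the Wronskian criterion. Under iii), $f$ is annihilated by the Wronskian operator in $x$ of a basis of that space, whence i).

By ii), the notion does not depend on the base point. It is also invariant under equivalence. Indeed, the lines $\langle\xi_k\rangle$ are unique up to order, and a change $x_k\mapsto w_k(x_k,t)$ replaces $f_{jk}$ by $(w_j')^{-2}(w_k'f_{jk}+G_jw_k)$.

We draw two consequences from (1.2) by expanding it in $x_3$. Let $\mathcal W\subset M_1\oplus M_2$ be spanned over $M_0$ by the pairs $(\phi_{1a},\phi_{2a})$ and the Taylor coefficients in $x_3$ of $(f_{13},f_{23})$. Then
$$f\psi_2'+2f_y\psi_2-\tilde f\psi_1'-2\tilde f_x\psi_1\in R\qquad\text{for }(\psi_1,\psi_2)\in\mathcal W.\tag{1.3}$$
Next, let $(\xi,v_1,v_2)$ be an $M_0$-linear combination of the Taylor coefficients in $x_3$ of $(G_3,f_{31},f_{32})$. Applying (1.2) to the pair $(f_{32},f_{12})$ gives
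$$\xi f+v_1f_x+2v_1'f+v_2f_y-v_2'f\in R.\tag{1.4}$$

**1.3. Lemma.** *Coupling is an equivalence relation.*

**Proof.** Suppose $\tilde f$ is split. Take $\psi_2=\phi_{2a}$ non-zero at the base point. By (1.3), $\partial_y(f\sqrt{\psi_2})$ is split, and hence so is $f$. This proves symmetry.

Suppose $f_{31}$ is split and $f_{32}$ is not. In (1.4) the pairs $(\xi,v_1)$ then span a finite-dimensional space, while the $v_2$ do not. So there are two triples with $\xi=v_1=0$ and independent $v_2$. Solving the two resulting relations gives $f_{12}\in R$. This proves transitivity. ∎

## §2. Painlevé forms attached to curves

**2.1. Two identities.** Let $\mathcal C\to B$ be a family of compact connected Riemann surfaces, over a base of any dimension. Consider a meromorphic quadratic differential in a point $x$, with values in vector fields on $\mathcal C$, of the form
$$V(x)=G(x)+K(x,z)\partial_z,\quad G(x)=\sum\phi_a(x)\frac{\partial}{\partial t_a},\quad K(x,z)=\frac1{x-z}+K_0(x,z).\tag{2.1}$$
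Here $K_0$ is regular at a general point of the diagonal. Dependence on $t$ is suppressed. Primes on $K$ refer to its second argument.

Put $\mathcal D_x^y=K(x,y)\partial_y+2K'(x,y)$. The first identity is
$$[V(x),V(y)]+\mathcal D_x^yV(y)-\mathcal D_y^xV(x)=0.\tag{2.2}$$
Let $\nabla_x$ be the Lie derivative along $V(x)$, acting on all the other points on which an object depends. Then $\nabla_x\nabla_y-\nabla_y\nabla_x$ is the Lie derivative along the left side of (2.2). In particular (2.2) is independent of coordinates.

The second identity concerns a meromorphic projective connection $\partial_z^2-S$:
$$\nabla_xS(y)=\nabla_yS(x),\qquad\text{where }\ \nabla_xS(y)=G(x)S(y)+\mathcal D_x^yS(y)-\tfrac12K'''(x,y).\tag{2.3}$$

**2.2. The brackets.** Assume (2.2). Take any number of points $x_l$, with momenta $p_l$, and non-zero constants $c_l$. Put
$$T(z)=G(z)+\sum_l\Big(K(z,x_l)p_l-\tfrac34c_lK'(z,x_l)\Big),\qquad P_k^0=\frac{p_k^2}{c_k}+T_k,\tag{2.4}$$
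where $T_k$ is the constant term of $T$ at $z=x_k$. Here $G(z)$ is read as $\sum\phi_a(z)E_a$.

**2.2.1. Lemma.** *Let $T=-\frac34c\,\epsilon^{-2}+p\epsilon^{-1}+T_0+\cdots$, where $\epsilon=z-x$, and put $P=p^2/c+T_0$. Let $v(z)$ be regular at $x$, and let $X$ be a derivation with $Xz=0$ and $Xx=v(x)$. If $\rho=XT+vT'+2v'T$ is regular at $z=x$, then*
$$XP+2v'(x)P-\tfrac c2v'''(x)=\rho(x).$$

**Proof.** The coefficients of $\epsilon^{-1}$ and $\epsilon^0$ in $\rho$ give
$$Xp+v'p-\tfrac34cv''=0,\qquad XT_0+2v'T_0+\tfrac32v''p-\tfrac c2v'''=\rho(x).$$
Add $2p/c$ times the first equation to the second. ∎

**2.2.2. Proposition.** *a) We have*
$$\begin{aligned}\{P_j^0,P_k^0\}={}&2K'(x_k,x_j)P_j^0-2K'(x_j,x_k)P_k^0\\&+\tfrac{c_k}2K'''(x_j,x_k)-\tfrac{c_j}2K'''(x_k,x_j).\end{aligned}\tag{2.5}$$

*b) Let all $c_l=1$, and let $S$ satisfy (2.3). Put $P_k=P_k^0-S(x_k)$, $Q=S-T$ and $v(z)=K(x_k,z)$. Then*
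$$\{P_j,P_k\}=2K'(x_k,x_j)P_j-2K'(x_j,x_k)P_k,\tag{2.6}$$
$$\{P_k,Q\}+vQ'+2v'Q-\tfrac12v'''=-2K'(z,x_k)P_k.\tag{2.7}$$

**Proof.** The components of (2.2) at $z=x_l$, and their derivatives in $x_l$, give
$$\{T(z),T(w)\}+\mathcal D_z^wT(w)=\mathcal D_w^zT(z).$$
Apply the lemma at $w=x_k$, with $X=\{T(z),\cdot\}$. We get
$$\{T(z),P_k^0\}=\mathcal D_{x_k}^zT(z)-2K'(z,x_k)P_k^0+\tfrac{c_k}2K'''(z,x_k).$$
Apply the lemma to this identity at $z=x_j$, with $X=\{P_k^0,\cdot\}$. This gives (2.5).

After substituting these two formulas, the difference of the two sides of (2.6) is $\nabla_{x_k}S(x_j)-\nabla_{x_j}S(x_k)$. For (2.7) it is $\nabla_{x_k}S(z)-\nabla_zS(x_k)$. ∎

Near $x_k$ we have $Q=\frac34\epsilon^{-2}-p_k\epsilon^{-1}+(p_k^2-P_k)+\cdots$. Thus $P_k=0$ says that $x_k$ is an apparent singular point of $\psi''=Q\psi$.

On the locus $P_k=0$, formula (2.7) is the compatibility condition of
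$$\psi''=Q\psi,\qquad X\psi=-v\psi'+\tfrac12v'\psi ,\tag{2.8}$$
where $X=\{P_k,\cdot\}$. By an *isomonodromic* deformation we mean one admitting such a pair, with $v$ meromorphic on the curve. The projective monodromy is then constant along $X$.

**2.3. Universal families.** Fix a type $(g,n,\mathfrak a)$. Let $\mathcal C\to B$ have $n$ disjoint sections, with union $\Sigma$, and coordinates $z_i$ along them. Consider vector fields on $\mathcal C$ along $C_t$ which project to a vector $\xi\in\mathcal T_tB$. Call such a field *admissible* if near $\Sigma$ it equals $\xi+v$ with $v\in\mathfrak a$.

The obstruction to extending $\xi+v$, modulo $\mathfrak n_m$, to a holomorphic field is a linear map
$$\mathcal T_tB\oplus\mathfrak a/\mathfrak n_m\to H^1\big(C_t,\mathcal T_{C_t}(-(m+1)\Sigma)\big).\tag{2.9}$$
The family is *universal* if, for large $m$, this map is bijective and the corresponding $H^0$ is zero.

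Such a family passes through every curve on which no non-zero global vector field has its germs in $\mathfrak a$. To obtain it, take a transversal to the $\mathfrak a$-orbits in the local moduli space of curves with $m$-jets of coordinates. Riemann–Roch gives the dimension $N$ stated in 0.2.

In a universal family there is, for $x\notin\Sigma$, a unique admissible field $V(x)$ whose only singularity is $\partial_z/(x-z)$. By Serre duality, the class of this polar part is, up to sign, evaluation at $x$ on $H^0(\Omega^{\otimes2}((m+1)\Sigma))$. Hence:

i) The components of $(G(x),K(x,\cdot)\bmod\mathfrak n_m)$ form a basis of this space of quadratic differentials. In particular these vectors span $\mathcal T_tB\oplus\mathfrak a/\mathfrak n_m$ as $x$ varies.

ii) The $\phi_a$ form a basis of the annihilator $\Phi$ of $\mathfrak a$ for the pairing $\langle q,v\rangle=\sum_\Sigma\operatorname{res}(qv)$. We identify $\Phi$ with $\mathcal T_t^*B$ by $\phi_a\mapsto dt_a$.

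iii) For $y\notin\Sigma$, the differential $K(\cdot,y)$ is meromorphic and annihilates $\mathfrak a$. This is ii) for the universal family over $\mathcal C\setminus\Sigma$ in which $y$ is one more marked point, with all vector fields vanishing at $y$ allowed.

The field $V$ satisfies (2.2). Indeed, the left side of (2.2) is admissible, because $\mathfrak a$ is a subalgebra. With $v=K(y,\cdot)$, its polar part at $z=x$ is that of
$$\frac{v(x)-v(z)}{(x-z)^2}+\frac{v'(z)-2v'(x)}{x-z},$$
which is zero. The same holds at $z=y$, and a holomorphic admissible field vanishes.

**2.4. Proposition.** *In a universal family, a meromorphic solution $S$ of (2.3) is regular outside $\Sigma$ on the general fibre, and $\chi(v)=\langle S,v\rangle$ is a character of $\mathfrak a$ independent of $t$. Locally on $B$, every character arises in this way, and it determines $S$ up to a closed 1-form on $B$.*

**Proof.** Suppose $S(y)$ has a pole outside $\Sigma$. Then $\nabla_xS(y)$ has a pole of order greater by one there, because $K(\cdot,y)\not\equiv0$. But $\nabla_yS(x)$ is regular in $y$ at that point, a contradiction.

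By ii) and iii), $\nabla_yS(x)$ annihilates $\mathfrak a$ as a differential in $y$. On the other hand, integration by parts gives
$$\langle\nabla_xS,v\rangle=G(x)\chi(v)+\chi\big([v,K(x,\cdot)]\big).\tag{2.10}$$
By i), this vanishes for all $x$ and $v$ exactly when $\chi$ is a constant character.

Conversely, fix a character $\chi$. Since (2.9) is injective, there is a projective connection $S_0$, regular outside $\Sigma$, which induces $\chi$. The polar part of $\nabla_xS_0(y)$ on the diagonal is that of
$$-\frac3{(x-y)^4}+\frac{S_0(x)+S_0(y)}{(x-y)^2},$$
which is symmetric. Together with (2.10), this shows that $\beta=\nabla_xS_0(y)-\nabla_yS_0(x)$ lies in $\wedge^2\Phi$. So $\beta$ is a two-form on $B$.

By (2.2), $\nabla_x\phi_a(y)$ is symmetric, so the exterior derivative on $B$ is the antisymmetrization of $\nabla$. The operators $\nabla$ commute, hence $d\beta=0$. For a 1-form $\gamma$, the connection $S_0+\gamma$ satisfies (2.3) exactly when $d\gamma=-\beta$. ∎

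**2.5. Proof of Theorem 0.2.2 a).** Take $N$ distinct points $x_k\notin\Sigma$ with $\det\phi_a(x_k)\ne0$, and take $S$ as in 2.4. The equations $P_k=0$ of Proposition 2.2.2 b) have the shape (0.3), with
$$\phi_{ka}=\phi_a(x_k),\qquad f_{kl}=K(x_k,x_l),\qquad f_{kk}=K_0(x_k,x_k).$$
By (2.6) they define a Painlevé form $\omega_\chi$. By (2.7) its leaves are isomonodromic. The ambiguity in $S$ does not affect $\omega_\chi$, and the dependence on $\chi$ is affine.

It remains to glue the charts. Put $\theta=\sum p_kdx_k+\sum E_adt_a$. A change of coordinate $z\mapsto w(z,t)$ near $x_l$ adds to $K'(z,x_l)$ the derivative of $\log w'(x_l)$ along $V(z)$. So $T$, and with it the condition that the points be apparent, is unchanged if we glue by
$$\theta\mapsto\theta+\tfrac34\,d\log w'(x_l).\tag{2.11}$$
This defines $F$. ∎

**2.6. Remark.** For $\mathfrak a=\bigoplus z_i^{r_i+1}\mathbf C\{z_i\}\partial/\partial z_i$, the connection $S$ has poles of order at most $2r_i+2$. For $g=0$ and $N=1$, the possible lists $(r_i)$ are $(0,0,0,0)$, $(1,0,0)$, $(2,0)$, $(1,1)$ and $(3)$. They give the pole orders of the linear problems for PVI and its degenerations.

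## §3. Reconstruction of the curve

**3.1. Divisors.** Let $A\subset M_1$ be a finitely generated extension of $M_0$. The ring $R_A=A\otimes_{M_0}M_2$ is a localization of the ring of a smooth variety over $M_2$, and $R$ is free over it. By a *divisor* we mean a prime $\mathfrak P\subset R$ minimal over $\mathfrak pR$, where $\mathfrak p$ is a prime of height one in some $R_A$. By flatness, $\mathfrak P$ lies over $\mathfrak p$.

**3.1.1. Lemma.** *a) $R_{\mathfrak P}$ is a discrete valuation ring, unramified over $\mathfrak p$. Every element of $\operatorname{Frac}R$ outside $R$ has a pole at some divisor.*

*b) Each of $\partial_x,\partial_y$ raises the order of a pole by exactly one.*

*c) The elements of $M_1$ congruent modulo $\mathfrak P$ to elements of $M_2$ form a field of transcendence degree at most one over $M_0$.*

*d) If $a\in M_1$ and $b\in M_2$ are congruent modulo all divisors over $\mathfrak p$, then $a\in A$ and $a-b\in\mathfrak p$.*

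*e) Let $A'\subset M_2$ be a subfield containing $M_0$, and let $h\in\operatorname{Frac}(M_1\otimes A')$. The Laurent coefficients of $h$ in $y$ generate a finitely generated extension $A$ of $M_0$, and $h\in\operatorname{Frac}(A\otimes A')$.*

**Proof.** a) The ring $R/\mathfrak pR$ embeds into $M_1\otimes_A\kappa(\mathfrak p)$, which is reduced in characteristic zero. So a uniformizer $\varpi$ of $\mathfrak p$ generates the maximal ideal of $R_{\mathfrak P}$. This ring is a union of Noetherian local rings over which it is faithfully flat. Hence $\bigcap_i\varpi^iR_{\mathfrak P}=0$. The second assertion follows from the normality of the rings $R_A$.

b) By 1.2, $\mathfrak P$ is stable under neither derivation. So $\partial_x\varpi$ and $\partial_y\varpi$ are units.

c) Enlarge $A$ so that it contains two given elements of this field. The residue field of $\mathfrak P\cap R_A$ is generated over $M_2$ by $A$, and its transcendence degree over $M_2$ is $\operatorname{trdeg}A-1$. So the two elements are algebraically dependent over $M_0$.

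d) Since $R/\mathfrak pR$ is reduced, $a\otimes1=1\otimes b$ in $M_1\otimes_A\kappa(\mathfrak p)$. This forces $a\in A$.

e) The coefficients lie in any subfield of $M_1$ over which a numerator and a denominator of $h$ are defined. So $A$ is finitely generated. Write $hh_1=h_2$ with $h_1,h_2\in M_1\otimes A'$ and $h_1\neq0$. Apply coefficientwise an $A$-linear map $M_1\to A$ which does not annihilate $h_1$. ∎

**3.2. The function field.** Let $I\ni1,2,3$ be a class. From here to 3.5 we count the $x_j$ with $j\notin I$ among the times, and their momenta among the $E_a$. Thus $M_0$ and the $M_k$ are enlarged, and $G_k$ absorbs $\sum_{j\notin I}f_{kj}p_j$ for $k\in I$. Formulas (1.1)–(1.4) keep their form, and the $f_{kl}$ remain non-split. Indices belong to $I$ unless we say otherwise.

*a. The functions $f,\tilde f$ lie in $\operatorname{Frac}R$.* Both projections of $\mathcal W$ have infinite dimension. Choose four elements of $\mathcal W$ whose first components are independent and whose second components are independent. Regard them as vectors $\psi_1\in M_1^4$ and $\psi_2\in M_2^4$.

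The relations (1.3) form a linear system for $f,f_y,\tilde f,\tilde f_x$. Up to a constant, its determinant is $w_1\wedge w_2$, where $w_i=\psi_i\wedge\psi_i'$. Suppose it vanishes. Then every derivative of $w_1$ is orthogonal to every derivative of $w_2$. But
$$w=\psi\wedge\psi',\quad w'=\psi\wedge\psi'',\quad w''=\psi'\wedge\psi''+\psi\wedge\psi''',\quad w'''=2\psi'\wedge\psi'''+\psi\wedge\psi''''$$
are independent, since $\psi,\dots,\psi'''$ are. A non-degenerate quadratic space of dimension six has no two orthogonal subspaces of dimension four. So the determinant is non-zero, which proves the claim.

*b. A common coordinate.* As $f\notin R$, it has a pole $\mathfrak P$. By (1.3) and Lemma 3.1.1 b), $f$ and $\tilde f$ have the same poles, of the same orders, and
$$\psi_2\equiv(\tilde f_x/f_y)\,\psi_1\pmod{\mathfrak P}\qquad\text{for all }(\psi_1,\psi_2)\in\mathcal W.\tag{3.1}$$
Here $\tilde f_x/f_y$ is a unit. It follows that the rows $(\phi_{ja})_a$, $j\in I$, all satisfy the same linear relations over $M_0$.

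The original matrix $\phi$ is invertible. So two of its columns, say the first two, have independent entries in each of these rows. Passing to a general point, we take $\phi_{j2}/\phi_{j1}$ as the new coordinate $x_j$. Everything above applies to the new normal form. Put $e_j=\phi_{j1}$.

*c. The field.* Let $\mathcal K_{jl}\subset M_j$ be generated over $M_0$ by the $\phi_{ja}/e_j$ and the Taylor coefficients of $f_{jl}/e_j$ in $x_l$. By Lemma 3.1.1 e) it is finitely generated, and $f_{jl}/e_j\in\operatorname{Frac}(\mathcal K_{jl}\otimes M_l)$.

By (3.1), corresponding generators of $\mathcal K_{13}$ and $\mathcal K_{23}$ are congruent modulo every pole of $f$. They therefore define an isomorphism $\iota_{12}:\mathcal K_{13}\to\mathcal K_{23}$, independent of the pole. By Lemma 3.1.1 c), these fields have transcendence degree one.

Let $\mathfrak p$ be a pole of $f/e_1$ in $\mathcal K_{12}\otimes M_2$. All divisors over it are poles of $f$. Lemma 3.1.1 d) gives $\mathcal K_{13}\subset\mathcal K_{12}$, and $a-\iota_{12}a\in\mathfrak p$ for $a\in\mathcal K_{13}$. By symmetry, $\mathcal K_{jl}$ does not depend on $l$. Moreover $\mathfrak p$ is the graph of $\iota_{12}$. So it is the only pole, and $\iota_{12}$ does not depend on the third index.

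The map $\iota_{12}\otimes1$ takes $f_{13}/e_1$ to $f_{23}/e_2$. Comparing poles gives $\iota_{23}\iota_{12}=\iota_{13}$. We can thus identify all these fields with one field $\mathcal K$. The $x_j$ become one element $z\in\mathcal K$. Since $\mathcal K$ is algebraic over $M_0(z)$, the identifications respect all derivatives.

Lemma 3.1.1 d) now reads:

**(D)** *Elements of $M_j$ and $M_k$ which are congruent modulo all divisors over the diagonal are one and the same element of $\mathcal K$.*

**3.3. The kernel.** At the divisors over the diagonal, $\epsilon=x-y$ is a uniformizer, because $\partial_x\epsilon=1$.

*a. The pole is simple.* Suppose $fe_2$ has leading term $a\epsilon^{-m}$. By (1.3) for the pair $(e_1,e_2)$, the leading term of $\tilde fe_1$ is $-a\epsilon^{-m}$. Subtract $x$ times this relation from (1.3) for the pair $(xe_1,ye_2)$. We get
$$fe_2-\tilde fe_1-\epsilon\,(2f_ye_2+fe_2')\in R .$$
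Its leading coefficient is $(2-2m)a$. Hence $m=1$.

*b. The residue does not depend on $x$.* Write $f_{jl}/e_j=r_l/(x_j-x_l)+\text{regular}$. Here $r_l\in M_l$ does not depend on $j$. The comparison of leading terms just made says that $r_1\equiv r_2$. By (D), all $r_l$ equal one element $r\in\mathcal K$.

Put $c_j=re_j\in M_j$. Then $f=c_1/\epsilon+\text{regular}$ and $\tilde f=-c_2/\epsilon+\text{regular}$. Insert this in (1.3) for $(e_1,e_2)$ and divide by $e_1e_2$. We find that
$$\frac{2(r(x)-r(y))}{\epsilon^2}+\frac1\epsilon\Big(r(x)\frac{e_2'}{e_2}+r(y)\frac{e_1'}{e_1}\Big)$$
is regular. This means that $c_1'/c_1+c_2'/c_2\equiv0$.

By (D), the $c_j'/c_j$ are elements of $\mathcal K$ whose pairwise sums vanish. There are at least three of them, so they are zero. Thus $c_j\in M_0$, and
$$G_j=c_jG(x_j),\qquad f_{jl}=c_jK_l(x_j,x_l),$$
where $G$ has coefficients in $\mathcal K$ and $K_l\in\operatorname{Frac}(\mathcal K\otimes M_l)$.

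*c. There is only one kernel.* By (1.4), the expression
$$\frac{v_2-v_1}{\epsilon^2}+\frac{2v_1'-v_2'+\xi\log c_1}{\epsilon}$$
is regular. The double pole and (D) give $v_1=v_2\in\mathcal K$. The simple pole then gives $\xi c_1=0$. By Lemma 3.1.1 e), all the $K_l$ are therefore one element $K\in\operatorname{Frac}(\mathcal K\otimes\mathcal K)$.

For $j\notin I$, relation (1.2) shows that (1.4) also holds for the triple $(G_j,f_{j1},f_{j2})$. It holds trivially for $(\partial_j,0,0)$. Hence $f_{jk}=v_j(x_k)$ for one element $v_j\in\mathcal K$. The vector fields $\xi$ of all the triples used span all time directions, because $\det\phi\neq0$. So the $c_k$ are non-zero complex numbers.

The field $M_0$ is algebraically closed in $\mathcal K$. Near a general value of the times, $\mathcal K$ therefore defines a smooth family $\mathcal C$ of compact connected Riemann surfaces. The embedding $\mathcal K\subset M_k$ makes $x_k$ a point of this family. The field $V=G+K\partial_z$ has the form (2.1). By analytic continuation, (1.2) becomes (2.2). Apart from the diagonal, $K(x,y)$ has poles only where $x$ or $y$ lies on one of finitely many sections.

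**3.4. Lemma.** *Let $V$ be defined over $\mathcal K$ and satisfy (2.1) and (2.2). Take at least two points $x_k$. Suppose that $P_k=P_k^0-S_k$ satisfy (2.6), where the $S_k$ are arbitrary germs of functions of $(x,t)$. Then all $c_k$ have the same value $c$, and $S_k=cS(x_k)$ for a solution $S\in\mathcal K$ of (2.3).*

**Proof.** By (2.5), the expression
$$\{P_j^0,S_k\}+2K'(x_j,x_k)S_k-\tfrac{c_k}2K'''(x_j,x_k)$$
is symmetric in $j,k$. The coefficient of $p_j$ gives $\partial_jS_k=0$. So $S_k\in M_k$, and the symmetry is an identity in $\operatorname{Frac}(M_j\otimes M_k)$.

Its pole of order four on the diagonal gives $c_j=c_k$. Its double pole gives $S_j\equiv S_k$. Now apply (D). The remaining identity is (2.3). ∎

**3.5. Proof of Theorem 0.2.3 a).** The kernel $K$ is independent of the $x_j$ with $j\notin I$. By Proposition 1.1 we may arrange that $f_{kk}=c_kK_0(x_k,x_k)$ for $k\in I$, and $f_{jj}=0$ for $j\notin I$. Then Lemma 3.4 applies to the $P_k/c_k$.

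After rescaling all momenta we have $c=1$. The $P_k$, $k\in I$, are now those of Proposition 2.2.2 b). So the points $x_k$ are apparent, and the flows of these $P_k$ are isomonodromic.

Let $j\notin I$. Put $v=v_j$, and let $b(z)$ be the coefficient of $p_j$ in $G(z)$. Write $P_j=P+U$, where $U$ is a function on $Y$ and
$$P=\Pi+\sum_{l\in I}\big(v(x_l)p_l-\tfrac34v'(x_l)\big),$$
with $\Pi$ independent of $x_l,p_l$ for $l\in I$. Consider
$$\rho(z)=\{P,Q\}+vQ'+2v'Q-\tfrac12v'''+2(\partial_jb)P .$$
The coefficient of $p_l$ in $\rho$ vanishes, by (1.2) for the pair $(f_{jl},f_{kl})$ with $x_k=z$. The other terms containing $x_l$ add up to $-\frac34$ times the $x_l$-derivative of that coefficient. So $\rho$ is independent of all $x_l,p_l$ with $l\in I$.

Lemma 2.2.1, applied to $-Q$ at $z=x_k$, together with (1.1), now gives
$$\rho(x_k)=\{U,P_k\}-2\partial_jb(x_k)\,U .$$
The coefficient of $p_k$ shows that $\partial_kU=0$. We may therefore absorb $U$ into $\Pi$ and repeat the calculation with $U=0$. It gives $\rho(x_k)=0$ for variable $x_k$, that is, $\rho=0$. So the flow of $P_j$ admits the pair (2.8) on $F$. The flows of $P_1,\dots,P_N$ span the null distribution. ∎

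**3.6. Proof of Theorem 0.2.3 b).** The forms $\omega_\chi$ are indecomposable, since $K$ has a pole on the diagonal and so does not lie in $R$.

Conversely, let $I=\{1,\dots,N\}$. By 3.5 and Proposition 2.4, it suffices to show that $\mathcal C\to B$ is universal for some type and that $V$ is its field from 2.3.

*a. The marked points.* Shrink $B$ so that the finitely many sections in 3.3 are disjoint. Take a coordinate vanishing along one of them. Let $\mu$ be the order of the pole of $V(x)$ at $x=0$, and $\nu$ the order of the zero of $K(x,y)$ at $y=0$. A priori these integers can have any sign.

The function $x^\mu y^{-\nu}(x-y)K(x,y)$ has no polar divisor near the origin, and equals $x^{\mu-\nu}$ on the diagonal. Hence $\mu\ge\nu$.

In (2.2), the term $\mathcal D_x^yV(y)$ begins with a non-zero multiple of $(2\nu-\mu)y^{\nu-\mu-1}$. All other terms have poles of order at most $\mu$ at $y=0$. So $\nu\le0$ forces $\mu=2\nu$, and then $\mu=\nu=0$. The only other possibility is $\mu\ge\nu\ge1$.

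Let $\Sigma$ be the union of the sections of the second kind. Then $V(x)$ is tangent to $\Sigma$ and regular away from $x$. As a differential in $x$, its fixed poles lie on $\Sigma$.

*b. The subalgebra.* Take $m\ge3$ larger than all the $\mu$. The fields $V(x)$ act on the bundle of $m$-jets of coordinates along $\Sigma$. Over a neighbourhood of a general point of $B$ they span a distribution of constant rank. It is involutive by (2.2). It projects onto $\mathcal T_B$, because the $\phi_a$ are independent.

Choose a section of the jet bundle lying in a leaf, and lift it to coordinates $z_i$. In these coordinates, the span of the vectors $(G(x),K(x,\cdot)\bmod\mathfrak n_m)$ contains $\mathcal T_tB\oplus0$. It therefore equals $\mathcal T_tB\oplus\mathfrak a_t/\mathfrak n_m$ for some subspace $\mathfrak a_t$. Brackets with the $\partial/\partial t_a$ show that $\mathfrak a_t=\mathfrak a$ is constant. The remaining brackets show that it is a subalgebra.

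*c. Universality.* The components of these spanning vectors are linearly independent quadratic differentials in $x$. They are regular outside $\Sigma$. Their poles on $\Sigma$ have order at most $m+1$, because $x^\mu K_0(x,y)$ is holomorphic at the origin. By Serre duality, the source of (2.9) has dimension at most that of its target.

On the other hand, the existence of $V(x)$ shows that the image of (2.9) contains evaluation at every $x\notin\Sigma$. So (2.9) is surjective, and hence bijective.

The corresponding $H^0$ vanishes. This is clear if $\Sigma\neq\emptyset$, and otherwise $N\ge3$ forces $g\ge2$. Finally $V(x)$ is admissible, so it is the field of 2.3. ∎

**3.7. Proof of Theorem 0.2.2 b).** The difference $\omega_{\chi'}-\omega_\chi$ comes from $Y$, which gives one implication.

For the other, write $\eta=d\theta_0$ near a general point. The rank condition says that the translate of $F\subset T^*Y$ by $\theta_0$ is coisotropic. This translate has the same $G_k$ and the same $f_{kl}$, $k\neq l$, as $F$. By Proposition 1.1 we can change $\theta_0$ by an exact form so that it also has the same $f_{kk}$. Its equations are then $P_k^0-S_k=0$, and they satisfy (2.6).

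A family of compact curves is locally projective over its base. So $V$ is defined over a function field $\mathcal K$ in one variable over $M_0$, which embeds into every $M_k$. Property (D) holds by Lemma 3.1.1 d). Lemma 3.4 and Proposition 2.4 identify the new form with some $\omega_{\chi'}$. The equality extends by analytic continuation. ∎

**3.8. Proof of Theorem 0.2.3 c).** Put $a=1/(x-y)$, $b=1/(x+y)$, and
$$\begin{aligned}P_1&=p_1^2+E_1+x^2E_2+(b+a)p_2-\tfrac34(a^2+b^2)-\tfrac12ab,\\ P_2&=p_2^2+E_1+y^2E_2+(b-a)p_1-\tfrac34(a^2+b^2)+\tfrac12ab.\end{aligned}$$
Using $a_x=-a_y=-a^2$ and $b_x=b_y=-b^2$, one finds
$$\{P_1,P_2\}=2(a^2-b^2)(P_1-P_2).$$
So these equations define a Painlevé form of Stäckel type. It is indecomposable, since $f_{12}=2x/(x^2-y^2)$ is not split.

Suppose it is equivalent to some $\omega_\chi$. Then $\phi_{12}/\phi_{11}=x^2$ and $f_{12}/\phi_{11}$ continue to meromorphic functions of the first point on $C_t$. The second function has just one pole that moves with $y$. But these two functions make $x$ meromorphic on $C_t$. So there are at least two moving poles, at $x=y$ and $x=-y$, a contradiction. ∎

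## §4. Intersections of two quadrics

**4.1. The configuration space.** Take the type $(0,n,\mathfrak n)$, with marked points $z=t_i$. A character amounts to prescribing
$$S=\Big(\frac{\alpha_i}2-\frac14\Big)(z-t_i)^{-2}+O\big((z-t_i)^{-1}\big).$$
The equation $\psi''=Q\psi$ is then Fuchsian, with exponent differences $\sqrt{2\alpha_i}$ and $n-3$ apparent points. Its isomonodromic deformations constitute the Garnier system [Ok]. By affine dependence on $\chi$, we can write $\omega_\chi=\omega^{(0)}+\sum\alpha_i\lambda^*\omega_i$.

For a point $u\in Y_t$, define $x_1,\dots,x_N$ by
$$\sum_i\frac{u_i^2}{z-t_i}=\Big(\sum_it_i^2u_i^2\Big)\frac{\prod_k(z-x_k)}{\prod_i(z-t_i)} .$$
This gives a finite map $Y_t\to\operatorname{Sym}^N\mathbf P^1$. It is ramified only along the $D_i$, with index two, and $D_i$ is the locus where some $x_k=t_i$. Let $D_\infty=\{\sum t_i^2u_i^2=0\}$ be the locus where some $x_k=\infty$.

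**4.2. Proof of Theorem 0.2.1 a).** Change the momenta by
$$\theta=\tilde\theta+d\log h,\qquad h=\prod_{j<k}(x_j-x_k)^{-1/2}\prod_{i,k}(x_k-t_i)^{1/2}.$$
We check that the equations $P_k=0$ can be solved holomorphically for the $E_a$ at a general point of each boundary divisor. Since
$$\Phi=\Big\{q(z)\,dz^2\Big/\prod(z-t_i)\ :\ \deg q<N\Big\},$$
evaluation of $q$ on any effective divisor of degree $N$ is bijective. So the coefficient matrix of the $E_a$ will be invertible in each case.

*Near $x_k=t_i$.* Put $x=x_k-t_i=u^2$, and let $\pi=2u(p_k-\frac1{2x})$ be the momentum of $u$. In the coordinate $z-t_i$, the kernel has a simple pole at $x=0$ and vanishes at $y=0$. So
$$K(x,y)=\frac yx\Big(\frac1{x-y}+\text{regular}\Big).$$
Hence $K_0(x,x)=-1/x+\text{regular}$, and
$$xP_k=xp_k^2-p_k+\frac1{4x}-\frac{\alpha_i}{2x}+\text{regular}=\frac{\pi^2}4-\frac{\alpha_i}{2u^2}+\text{regular}.$$
The other $P_l$ contain $p_k$ only through $xp_k=(u\pi+1)/2$. So $\omega^{(0)}$ and the $\omega_j$ with $j\ne i$ are regular along $D_i$, while $\omega_i$ has a triple pole.

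*Near $x_1=x_2$.* Write $x=x_1$ and $y=x_2$. Let $\pi_1,\pi_2$ be the momenta of $x+y$ and $xy$, so that
$$p_1=\pi_1+y\pi_2-\frac1{2(x-y)},\qquad p_2=\pi_1+x\pi_2+\frac1{2(x-y)}.$$
Then
$$p_1^2+\frac{p_2}{x-y}-\frac3{4(x-y)^2}=(\pi_1+y\pi_2)^2+\pi_2 .$$
The rest of $P_1$, and the $P_l$ with $l>2$, contain $p_1,p_2$ only through expressions $a(x)p_1+a(y)p_2$ with $a$ holomorphic. These are regular. Therefore $P_1+P_2$, $(P_1-P_2)/(x-y)$ and the other $P_l$ are regular and symmetric in $x,y$, as required.

*Near $x_k=\infty$.* Put $w=1/x_k$. By (2.11), the regular chart is given by $\theta+\frac32d\log w$. Since $n-N+1=4$, we have $h\sim w^{-2}$. Thus $\tilde\theta$ ranges over the forms with residue $\frac12$ along $D_\infty$. Adding $\frac12d\log(u_1^2/\sum t_i^2u_i^2)$ identifies this bundle with the bundle $F$ of 0.2.

The forms extend across the remaining subsets, of codimension two, by Hartogs' theorem.

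Finally let $n=4$, and move the points to $0,1,t,\infty$. Then $Y_t$ is an unramified covering of the curve $w^2=x(x-1)(x-t)$, and
$$K(x,z)=\frac{z(z-1)}{x(x-1)(x-z)},\qquad G(x)=K(x,t)\,\partial_t .$$
Substitute $p=U/w+\frac1{2x}+\frac1{2(x-1)}$ in $P=0$. Up to a closed form, $\theta$ becomes
$$U\frac{dx}w-\frac{U^2dt}{t(t-1)}+\Big(\alpha_\infty x+\alpha_0\frac tx-\alpha_1\frac{t-1}{x-1}+\big(\alpha_t-\tfrac12\big)\frac{t(t-1)}{x-t}\Big)\frac{dt}{2t(t-1)} .$$
This is formula (2.22) of [M]. ∎

**4.3. Lemma.** *Let $n\ge5$ and let $t$ be general. A holomorphic function on $F_t$ which is polynomial in the momenta is constant.*

**Proof.** We use the main theorem of [BEHLV]. For a smooth intersection of two quadrics of dimension $N\ge2$, it states the following.

- The algebra of symmetric tensors is freely generated by $N$ quadratic ones.
- These define a Lagrangian fibration $T^*Y_t\to\mathbf C^N$.
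- For general $Y_t$, the general fibre is $A\setminus Z$, where $A$ is an abelian variety and $\operatorname{codim}Z\ge2$.

By 4.2, the quadratic parts of the Hamiltonians of $\omega^{(0)}$ can serve as generators. On a general cotangent space they span the $p_k^2$. So $A\setminus Z\to Y_t$ is generically finite. The pull-back of $\mathcal O(1)$ thus extends to a big line bundle $L$ on $A$, and such a bundle is ample.

Suppose our function has positive degree. Its leading term $\sigma$ is a global symmetric tensor. The Hamiltonian field $\xi$ of $\sigma$ is tangent to the general fibre, and extends to a non-zero invariant field on $A$.

The bundle $F_t$ is glued by translations by $d\log e_{ij}$, where $(e_{ij})$ is a cocycle of $\mathcal O(1)$. So the terms $\sigma_i$ of the function which follow the leading term satisfy
$$\sigma_i-\sigma_j=\pm\,\xi\log e_{ij}.$$
Hence the contraction of $\xi$ with $c_1(L)$, an element of $H^1(A,\mathcal O)$, vanishes on $A\setminus Z$. By Hartogs' theorem it vanishes on $A$. But for ample $L$ this contraction is injective in $\xi$, being the differential of the isogeny $A\to\hat A$ defined by $L$. This is a contradiction. ∎

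**4.4. Proof of Theorem 0.2.1 b), c).** Locally, two Painlevé forms on $F$ differ by $\sum dh_a\wedge dt_a$, with $h_a$ polynomial in the momenta. For fixed $a$, the vertical differentials of the $h_a$ glue to a closed 1-form on $F_t$.

By the Lefschetz theorem, $Y_t$ is simply connected, and hence so is $F_t$. The 1-form therefore has a global primitive, polynomial in the momenta. By Lemma 4.3 the 1-form vanishes for general $t$, and so for all $t$.

Thus the $h_a$ depend only on $t$. Since both systems of Hamiltonians are integrable, $\sum h_adt_a$ is closed. So the two Painlevé forms coincide, which proves b).

Statement c) is Theorem 0.2.2 b) for the type $(0,n,\mathfrak n)$, followed by analytic continuation. ∎
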